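\documentclass[11pt]{amsart}

\newcommand{\om}{\omega}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short construction of the discrete series]
{A short construction of the discrete series for the modular double of
$U_q(\Sl(2,\mathbb{R}))$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $|\tau|=1$ the modular double of $U_q(\Sl(2))$, $q=e^{i\pi\tau}$,
has an involution exchanging its two factors. Faddeev proposed a
discrete series of representations for this real form. We construct
representations with his values of the spin from one polynomial
identity. We also verify his equations for the kernel of the scalar
product, but show that the area integrals with this kernel are not
invariant, so that this part of his statement must be changed.
\end{abstract}

\maketitle

\section{Introduction}

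The modular double \cite{F1} joins two commuting copies of
$U_q(\Sl(2))$, with generators $E,F,K$ and $\tilde E,\tilde F,\tilde K$
and parameters $q=e^{i\pi\tau}$ and $\tilde q=e^{i\pi/\tau}$. Its
continuous series of representations, labelled by a real spin, is
unitary for two real forms, see \cite{PT}, \cite{KLS}, \cite{F2}.

Regime I: $\tau>0$, and the involution fixes the generators.

Regime II: $|\tau|=1$, and the involution is
\begin{equation}\label{star}
E^*=\tilde E,\qquad F^*=\tilde F,\qquad K^*=\tilde K.
\end{equation}

For regime II Faddeev \cite{F2} proposed a discrete series. In the
notation recalled below, his result consists of three assertions.

\smallskip
A. For each imaginary spin $a=n\om''$, $n=1,2,\ldots$, there are
representations, labelled by $m=1,\ldots,n$, on analytic functions with
a positive scalar product satisfying (\ref{star}).

B. Conditions (\ref{star}), written as difference equations for a kernel
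$S(\bar z,z)$, have an explicit nonnegative solution. It is essentially
unique, and its zeros cut the plane into $n$ domains.

C. The scalar products in A are the integrals with kernel $S$ over these
domains.
\smallskip

In \cite{F2} assertion A is reached through B and C, and we know of no
other derivation. In Section 3 we prove A directly, by carrying the
scalar product of $L_2(\mathbb{R})$ over with a polynomial in $K$. No
kernel, double integral or special function is needed. The resulting
representations are pairwise inequivalent. In Section 4 we prove B.

Assertion C is false, as we show in Section 5. On the half-planes there
is no nonzero invariant space of functions of finite norm, and on the
strips (\ref{star}) fails already for Gaussians. So the result of
\cite{F2} cannot be proved in its literal form. Our scalar products
differ from those proposed there, and our label $m$ is not attached to a
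domain.

The spins $n\om''$ and the kernel $S$ are Faddeev's, and Section 4
condenses his calculation. The intertwiner between spins $a$ and $-a$ is
due to Ponsot and Teschner \cite{PT}. Our identity (\ref{tel}) is the
difference equation for it, as derived by Derkachov and Faddeev
\cite[Section 3.1]{DF}. That its solution becomes a finite product at
special parameters is also known, see \cite[Section 3]{CD}. We use this
product to reverse the spin in only one half of the double. The idea is
borrowed from the treatment of integer points for
$\mathrm{SL}(2,\mathbb{C})$ in \cite[Chapter III]{GGV}, where a power of
$\partial/\partial z$ reverses the holomorphic spin alone.

\section{Preparation---continuous series}

At $\tau=\pm1$ we have $q=q^{-1}$ and the algebra is not defined, so let
$\tau=e^{2i\theta}$ with $0<\theta<\pi/2$. Put
$$
\om=\tfrac i2e^{-i\theta},\qquad \om'=\tfrac i2e^{i\theta},\qquad
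\om''=\om+\om'=i\mu,\qquad \delta=\om-\om'.
$$
The numbers $\mu=\cos\theta$ and $\delta=\sin\theta$ are positive, and
$$
\om\om'=-\tfrac14,\qquad \om'/\om=\tau,\qquad \bar\om=-\om',\qquad
|q|<1,\qquad \bar q=\tilde q^{-1}.
$$
A tilde always denotes the exchange of $\om$ and $\om'$.

On entire functions consider the operators
$$
uf(z)=e^{-i\pi z/\om}f(z),\qquad vf(z)=f(z+2\om').
$$
They satisfy $uv=q^2vu$ and commute with $\tilde u,\tilde v$. With
$\kappa=i/(q-q^{-1})$, the generators of \cite{F2} are $K=q^{-1}uv$ and
\begin{align}
E(Z)&=\kappa(v+Zu^{-1})=\kappa\,u^{-1}(qK+Z),\label{E}\\
F(Z)&=\kappa(u+Z^{-1}v^{-1})=\kappa\,(qK)^{-1}(qK+Z^{-1})\,u.\label{F}
\end{align}
From $uK=q^2Ku$ we get the defining relations
\begin{equation}\label{rel}
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}},
\end{equation}
and the Casimir $qK+q^{-1}K^{-1}+(q-q^{-1})^2FE$ equals $-(Z+Z^{-1})$.
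The dual generators $\tilde E(\tilde Z),\tilde F(\tilde Z),\tilde K$
commute with these, whatever the numbers $Z,\tilde Z$. Spin $a$ means
$$
Z=e^{-i\pi a/\om},\qquad \tilde Z=e^{-i\pi a/\om'}.
$$

All these operators preserve the space $\cP$ of finite sums of functions
\begin{equation}\label{gauss}
Q(z)e^{-\alpha z^2+\beta z},\qquad
\operatorname{Re}\alpha>0,\quad \beta\in\mathbb{C},\quad
Q\text{ a polynomial}.
\end{equation}
Let $(f,g)=\int_{\mathbb{R}}\overline{f(x)}g(x)\,dx$. As in \cite{F2}, a
relation $X^*=Y$ means that $(f,Xg)=(Yf,g)$ on the common invariant
domain. On $\cP$ we have $u^*=\tilde u$, and a shift of the contour gives
$v^*=\tilde v$. Since $\bar\kappa=\tilde\kappa$, it follows that
$$
K^*=\tilde K,\qquad E(Z)^*=\tilde E(\bar Z),\qquad
F(Z)^*=\tilde F(\bar Z).
$$
For real spin $\bar Z=\tilde Z$, so (\ref{star}) holds. This is the
continuous series.

\section{The discrete series}

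From now on $a=n\om''$ with a positive integer $n$, so that
$$
Z=(-q)^{-n},\qquad \tilde Z=(-\tilde q)^{-n}.
$$
The \emph{real} spin $n\delta=n(\om-\om')$ gives the pair
$Z^{-1},\tilde Z$. Thus the two spins share $K$ and the whole dual
triple, and we only have to turn $Z^{-1}$ into $Z$ in $E$ and $F$. Put
$$
P(x)=\prod_{j=1}^{n}\big(1+q^{2j-1}Zx^{-1}\big),\qquad W=P(K).
$$
The substitution $x\mapsto q^2x$ lowers $j$ by one, and $q^{2n}Z=Z^{-1}$.
Hence
\begin{equation}\label{tel}
(qx+Z)P(x)=(qx+Z^{-1})P(q^2x).
\end{equation}
Using (\ref{E}), (\ref{F}) and $uP(K)=P(q^2K)u$, we obtain
\begin{align*}
E(Z)W&=\kappa\,u^{-1}P(q^2K)(qK+Z^{-1})=WE(Z^{-1}),\\
F(Z)W&=\kappa\,(qK)^{-1}(qK+Z^{-1})P(q^2K)\,u=WF(Z^{-1}).
\end{align*}
Also $W$ commutes with $K$ and with the dual triple. So $W$ intertwines
spin $n\delta$ with spin $n\om''$.

Next, $W$ is injective on $\cP$. Indeed, nonzero functions (\ref{gauss})
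with distinct pairs $(\alpha,\beta)$ are linearly independent, and $K$
keeps $\alpha$ and adds $4\om'(\pi i-\alpha)\ne0$ to $\beta$. No finite
nonempty set of pairs is preserved by this shift. Therefore $K$ has no
eigenvectors in $\cP$, and each factor of $W$ is injective.

We can now carry the scalar product of the continuous series over to the
image of $W$, with the following result.

\smallskip
\emph{The generators of spin $n\om''$ preserve the space $W\cP$ of entire
functions. They satisfy \textup{(\ref{star})} with respect to the
positive definite scalar product}
\begin{equation}\label{prod}
\langle Wf,Wg\rangle=(f,g),\qquad f,g\in\cP.
\end{equation}

It remains to introduce the second label. The argument used only the Weyl
relations, the equalities $u^*=\tilde u$, $v^*=\tilde v$, and the absence
of eigenvectors of $K$. All of these survive the standard rescaling
$$
v\mapsto\lambda v,\qquad \tilde v\mapsto\bar\lambda\tilde v,\qquad
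|\lambda|=1,
$$
which replaces $K$ by $\lambda K$ and keeps both Casimirs. We get
representations $\pi_{n,\lambda}$ of spin $n\om''$.

The Casimir determines $n$, because $|Z|=|q|^{-n}>1$. To recover
$\lambda$, return to $\cP$ by the isometry (\ref{prod}) and note that
\begin{equation}\label{gauge}
K=e^{-i\pi z^2}\,v\,e^{i\pi z^2}.
\end{equation}
Multiplication by $e^{i\pi z^2}$ and the Fourier transform are isometries
of $\cP$ onto itself. They turn $\lambda K$ into multiplication by
$\lambda e^{4\pi i\om'p}$, $p\in\mathbb{R}$, whose modulus is
$e^{-2\pi\mu p}$. Hence, for $|\zeta|=1$, the operator $\lambda K-\zeta$
is bounded below if $\zeta\neq\lambda$. Gaussians concentrating at $p=0$
show that it is not bounded below if $\zeta=\lambda$. This property is
unchanged by closure and by unitary equivalence, so we have proved A in
the following form.

\smallskip
\emph{The representations $\pi_{n,\lambda}$ are pairwise unitarily
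inequivalent. In particular, $\lambda=e^{2\pi im/n}$, $m=1,\ldots,n$,
gives $n$ inequivalent representations of spin $n\om''$.}

\section{The kernel}

The scalar product proposed in \cite{F2} is, up to a constant factor,
\begin{equation}\label{area}
\langle f,g\rangle_D=\int_D\overline{f(z)}\,S(\bar z,z)\,g(z)\,dx\,dy,
\qquad z=x+iy,
\end{equation}
where
$$
S(w,z)=e^{i\pi(z^2-w^2)}\Phi(w-z),\qquad
\Phi=\prod_{m=1}^{n-1}s_m\tilde s_m,\qquad
s_m(t)=\sin\frac{\pi(t+2m\om'')}{2\om}.
$$
Write $u_z=e^{-i\pi z/\om}$. If $z$ and $w=\bar z$ are treated as
independent variables and all shifts are moved onto $S$, conditions
(\ref{star}) become
\begin{align}
qu_zS(w,z-2\om')&=q^{-1}u_wS(w+2\om',z),\label{SK}\\
S(w,z-2\om')+Zu_z^{-1}S(w,z)&=S(w+2\om',z)+Z^{-1}u_w^{-1}S(w,z),
\label{SE}\\
u_zS(w,z)+Z^{-1}S(w,z+2\om')&=u_wS(w,z)+ZS(w-2\om',z),\label{SF}
\end{align}
and their duals. These are the equations meant in B. As $S$ is symmetric
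in $\om,\om'$, it is enough to check the three displayed ones.

Put $t=w-z$, $G=e^{i\pi(z^2-w^2)}$ and $\Phi_\pm=\Phi(t\pm2\om')$. Then
$$
S(w,z\mp2\om')=q^{-1}u_z^{\mp1}G\Phi_\pm,\qquad
S(w\pm2\om',z)=qu_w^{\mp1}G\Phi_\pm,
$$
which gives (\ref{SK}). Since
$$
(-q)^mu_z-(-q)^{-m}u_w=2ie^{-i\pi(z+w)/2\om}s_m(t),
$$
equations (\ref{SE}) and (\ref{SF}) reduce to
$$
s_1\Phi_+=s_n\Phi,\qquad s_0\Phi=s_{n-1}\Phi_-.
$$
Both hold, because the shift $t\mapsto t\pm2\om'$ sends $s_m\tilde s_m$
to $s_{m\pm1}\tilde s_m$.

Suppose that an entire function $\Psi$, put in place of $\Phi$, also
solves (\ref{SE}) and its dual. Then $\Psi/\Phi$ has periods
$2\om,2\om'$. Its poles lie among the zeros of $\Phi$, hence on finitely
many straight lines, which cannot contain a translate of the period
lattice. So there are no poles and $\Psi/\Phi$ is constant.

Finally, $\tilde s_m(t)=\overline{s_m(t)}$ for $t=-2iy$, and therefore
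\begin{equation}\label{rho}
S(\bar z,z)=\big|e^{i\pi z^2}\big|^2\rho(y),\qquad
\rho(y)=\prod_{m=1}^{n-1}
\big|\sin\big(2\pi e^{i\theta}(y-m\mu)\big)\big|^2.
\end{equation}
As $e^{i\theta}$ is not real, the $m$-th factor vanishes only at
$y=m\mu$. This proves B.

\smallskip
\emph{The kernel $S$ solves \textup{(\ref{SK})--(\ref{SF})} and their
duals, and these equations determine the entire function $\Phi$ up to a
factor. The function $S(\bar z,z)$ is nonnegative. Its zeros are the
lines $y=\mu,\ldots,(n-1)\mu$, which cut the plane into $n$ domains.}

\section{The domains of integration}

A shift of $z$ at fixed $\bar z$ is not a change of variables in $D$, so
(\ref{SK})--(\ref{SF}) do not imply that (\ref{area}) is invariant. Here
we show that it is not. Nothing above depends on this section. For $n=1$
the domain $D$ is the whole plane; for $n\ge2$ there are two half-planes
and $n-2$ strips.

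Let $D$ be the plane or a half-plane. Suppose that $V$ is a space of
entire functions of finite norm (\ref{area}), invariant under $E,F,K$.
For $f\in V$ put $h=e^{i\pi z^2}Ef$, so that
$$
uh=\kappa\,e^{i\pi z^2}(qK+Z)f.
$$
By (\ref{rho}), $\rho$ is bounded away from zero for large $|y|$. Thus
$h$ and $uh$ are square integrable over a horizontal half-plane, and by
the mean value inequality they are bounded in a smaller closed one. On
its boundary line $|u_z|=\mathrm{const}\cdot e^{-2\pi\mu x}$, so $h$
decreases exponentially as $x\to-\infty$, and along this line
$$
\int\frac{\log|h|}{1+x^2}\,dx=-\infty.
$$
A bounded analytic function in a half-plane with this property vanishes
identically \cite[Chapter II]{G}. Hence $E=0$ on $V$. Now (\ref{E}) gives
$K=-Z/q$ on $V$, while (\ref{rel}) gives $K^2=1$. Since $|Z/q|>1$, we
conclude that $V=0$.

Now let $D$ be a strip, so that (\ref{area}) converges on $\cP$. Since
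$E$ and $\tilde E$ commute, the relation $E^*=\tilde E$ would imply
\begin{equation}\label{normal}
\|Ef\|_D=\|\tilde Ef\|_D.
\end{equation}
Put $g(z)=e^{-\eps z^2}$ with $\eps>0$, and $\chi(z)=e^{-2\pi i\delta z}$.
Then $|\chi|$ depends only on $y$, and
$$
v\chi=-q^{-1}\chi,\qquad \tilde v\chi=-\tilde q\chi,\qquad
u\tilde u^{-1}=\chi^2.
$$
Consider a finite sum
\begin{equation}\label{packet}
e^{-i\pi z^2}\chi(z)^k\sum_j c_j\,g(z+z_j)
\end{equation}
with $k,c_j,z_j$ independent of $\eps$, and let $\eps\to0$. If
$\sum c_j\ne0$, its norm tends to infinity by Fatou's lemma. If
$\sum c_j=0$, its norm tends to zero, because
$$
g(z+z_j)-g(z)=z_j\int_0^1g'(z+rz_j)\,dr,\qquad
\int_{\mathbb{R}}|g'(x+iy)|^2dx=O(\sqrt\eps)
$$
uniformly for bounded $y$. For $f=e^{-i\pi z^2}u_z\chi^{n-1}g\in\cP$ we
find
\begin{align*}
Ef&=\kappa\,e^{-i\pi z^2}\chi^{n-1}\big(Zg(z)-Zg(z+2\om')\big),\\
\tilde Ef&=\tilde\kappa\,e^{-i\pi z^2}\chi^{n+1}
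\big(\tilde Zg(z)-\tilde Z^{-1}g(z+2\om)\big).
\end{align*}
As $|\tilde Z|\ne1$, we get $\|Ef\|_D\to0$ and $\|\tilde Ef\|_D\to\infty$,
contrary to (\ref{normal}).

Restriction to $W\cP$ does not help. By (\ref{gauge}), $W$ preserves the
form (\ref{packet}) and multiplies $\sum c_j$ by $P((-q)^{-k})$. This
number is zero for $k=n-1$ and nonzero for $k=n+1$. So the norm of
$EWf=WE(Z^{-1})f$ tends to zero, while that of $\tilde EWf=W\tilde Ef$
tends to infinity. We have disproved C in the following sense.

\smallskip
\emph{If $D$ is the plane or a half-plane, no nonzero invariant space of
entire functions has finite norm \textup{(\ref{area})}. If $D$ is a
strip, the relation $E^*=\tilde E$ fails for \textup{(\ref{area})}, both
on $\cP$ and on $W\cP$.}
\smallskip

The first case covers all domains when $n=1,2$. The second applies to the
test functions of \cite{F2}, the entire functions that decrease rapidly
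along horizontal lines, since they include $\cP$. We make no claim about
other function spaces on the strips.

\section{Conclusion}

The construction rests on the fact that $n(\om+\om')$ is congruent to
$-n\delta$ modulo $2\om$ and to $n\delta$ modulo $2\om'$, with $\delta$
real. It is specific to regime II, since in regime I the number
$\om-\om'$ is imaginary.

It also shows how close the discrete series is to the continuous one.
The representation $\pi_{n,1}$ is unitarily equivalent to the member of
the continuous series with spin $n\sin\theta$. The other
$\pi_{n,\lambda}$ differ from it only by a phase in the Weyl pair, and
nothing in our argument singles out $n$ values of this phase.

Like \cite{F2}, we have dealt with representations of the algebra on an
invariant domain. For the corresponding quantum group, Maz\'a\v{c}
\cite{M} conjectures that the principal series, the complementary series
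and the trivial representation exhaust the unitary dual. Our description
of $\pi_{n,1}$ agrees with this. We do not claim that $\pi_{n,\lambda}$
with $\lambda\ne1$ integrates to that quantum group.

\end{document}
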